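\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\nib}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\epsilon}
\def\qed{\hfill$\Box$\medskip}
\title{Fano-free $3$-graphs at and below the codegree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Keevash showed that, for large $n$, a Fano-free $3$-graph on $n$ vertices with minimum codegree at least $n/2$ must be balanced complete bipartite. We prove this characterisation for every $n\ge7$, and extend it to all smaller codegrees: if the minimum codegree is $\delta=(n-s)/2$ then there are two disjoint independent sets of size $\delta-O(s^2/n)$. The order of the error term is best possible. We deduce a description of the extremal $3$-graphs for large odd $n$.
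\end{abstract}

\section{Introduction}

The Fano plane is one of the few $3$-graphs whose Tur\'an problem has been solved. Call a $3$-graph \emph{bipartite} if its vertices can be split into two independent sets, i.e.\ sets containing no edge. The Fano plane is not bipartite, so it does not occur in the balanced complete bipartite $3$-graph $B_n$. De Caen and F\"uredi \cite{DF} showed that $B_n$ is asymptotically the largest Fano-free $3$-graph on $n$ vertices. The exact result was proved for large $n$ by F\"uredi and Simonovits \cite{FS} and by Keevash and Sudakov \cite{KS}, and for all $n\ge7$ by Bellmann and Reiher \cite{BR}.

In the codegree problem one maximises instead $\delta_2(H)$, the least number of edges containing a pair of vertices. Mubayi \cite{M} proved that the answer is $(1/2+o(1))n$, and conjectured that it is $\delta_2(B_n)=\lfloor n/2\rfloor$ for large $n$. Keevash \cite[Theorem 1.1]{K} proved this using hypergraph regularity, and showed that for large even $n$ the only extremal configuration is $B_n$. DeBiasio and Jiang \cite{DJ} found a simple proof of the value of the threshold, again for large $n$. Our first result is Keevash's full theorem, including uniqueness, in the largest possible range (it fails for the complete $3$-graph on six vertices).

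\begin{theo}\label{all}
Let $H$ be a Fano-free $3$-graph on $n\ge7$ vertices with $\delta_2(H)\ge n/2$. Then $n$ is even and $H=B_n$.
\end{theo}

Below the threshold, Keevash \cite[Theorem 4.2]{K} proved that a Fano-free $3$-graph with $\delta_2(H)\ge(1/2-o(1))n$ becomes bipartite after deleting $o(n^3)$ edges. Our second result replaces this by a sharp estimate, valid for every value of the minimum codegree.

\begin{theo}\label{stab}
There is an absolute constant $c$ with the following property. Let $H$ be a Fano-free $3$-graph on $n\ge7$ vertices, and write $\delta=\delta_2(H)$ and $s=n-2\delta$. Then $H$ has two disjoint independent sets, each of size at least $\delta-cs^2/n$. In particular, $H$ can be made bipartite by deleting at most $s+2cs^2/n$ vertices.
\end{theo}

Thus the exact conclusion, two disjoint independent sets of size $\delta$, persists until $s$ has order $\sqrt n$. When $s=1$ no vertex needs to be deleted.

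\begin{theo}\label{odd}
If $n$ is sufficiently large then every Fano-free $3$-graph $H$ on $n$ vertices with $\delta_2(H)\ge\lfloor n/2\rfloor$ is bipartite.
\end{theo}

It follows that for large odd $n$ the extremal $3$-graphs are exactly those obtained from $B_n$ by deleting, for each pair in the smaller part, at most one edge containing it. The next result shows that the term $s$ and the error $s^2/n$ in Theorem \ref{stab} are both needed. Its cases $s=2,3$ show that Theorem \ref{odd} fails at codegree $\lfloor n/2\rfloor-1$.

\begin{prop}\label{sharp}
(i) For any $s\ge2$ and $\delta\ge3s$ there is a Fano-free $3$-graph on $2\delta+s$ vertices with minimum codegree $\delta$ that cannot be made bipartite by deleting fewer than $s-1$ vertices.

(ii) For large $n$ and any integer $r$ with $4\sqrt n\le r\le n/30$ there is a Fano-free $3$-graph on $n$ vertices with minimum codegree $\delta=(n-s)/2$, where $4r\le s\le7r$, that does not have two disjoint independent sets larger than $\delta-s^2/(200n)$.
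\end{prop}

Our main tool is a \emph{hole}, a triple of vertex sets with no transversal edge. Following \cite{DF}, we view the Fano plane as an edge joined to the three perfect matchings of a $4$-set, so that each $4$-set determines a hole. The codegree condition then lets us pass from one hole to another. This iteration is related to the rings of \cite{DJ}, but we study a largest hole instead of closing a ring, and so need no supersaturation. Theorem \ref{all} is proved from first principles. Theorem \ref{stab} starts from a qualitative result of \cite{K}, and uses holes to reduce the problem to a Mantel-type count for graphs with no rainbow triangle, of the kind studied in \cite{KSSV}.

Section 2 introduces holes, and Section 3 proves Theorem \ref{all}. Section 4, which uses only the statement of that theorem, proves Theorems \ref{stab} and \ref{odd}. Section 5 gives the constructions, and the final section lists some open problems.

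\nib{Notation.} Outside Section 5, $H$ is a Fano-free $3$-graph on a set $V$ of $n\ge7$ vertices. We write $ab$ for $\{a,b\}$, and $A+x$, $A-x$ for adding and removing a vertex. For a pair $p$ let $N(p)=\{v:p+v\in H\}$ and $K(p)=V\sm N(p)$; note that $p\sub K(p)$. A vertex of $K(p)\sm p$ \emph{misses} $p$. The \emph{trace} of $v$ on a set $S$ is the graph of pairs in $S$ that $v$ misses, and its \emph{link} on $S$ is the graph of pairs $p\sub S$ with $v\in N(p)$. For disjoint pairs $p,r$ put
$$M(p,r)=N(p)\cap N(r),\qquad m(p,r)=|M(p,r)|,\qquad E(p,r)=K(p)\cap K(r).$$
For a $4$-set $Q$ let $t(Q)$ be the number of triples in $Q$ that are not edges.

\section{Holes}

A \emph{hole} is a triple $(A,B,C)$ of vertex sets, not necessarily disjoint, such that there is no edge $abc$ with $a\in A$, $b\in B$, $c\in C$. Equivalently, $A\sub K(bc)$ for all distinct $b\in B$, $c\in C$. It is an \emph{$(i,j,l)$-hole} if $|A|\ge i$, $|B|\ge j$ and $|C|\ge l$. Directly from the definition,
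\begin{equation}\label{add}
\text{if $x\in A\cap B$ and $y\in B-x$ then $(A+y,xy,C)$ is also a hole.}
\end{equation}

For any $4$-set $Q=abcd$, the triple $(M(ab,cd),M(ac,bd),M(ad,bc))$ is a hole, since a transversal edge would form a Fano plane with $Q$. We call it \emph{the hole of $Q$}. In particular, the common neighbourhood $M(Q)$ of the six pairs in $Q$ is independent.

\begin{lemma}\label{start}
Some $4$-set $Q$ has $t(Q)\ge2$.
\end{lemma}

\nib{Proof.} Otherwise each pair is missed by at most one vertex. Take an edge $T$ and a $4$-set $Q$ disjoint from it. Each vertex of $T$ lies in at least two sets of the hole of $Q$, and each of the three sets meets $T$. By Hall's theorem $T$ is a transversal edge, a contradiction. \qed

Now suppose that $n=2h$ and $\delta_2(H)\ge h$, so that $|K(p)|\le h$ for every pair $p$. Call $p$ \emph{tight} if equality holds. For disjoint pairs $p,r$ with union $Q$ we have
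\begin{equation}\label{ie}
m(p,r)\ge|E(p,r)|\qquad\text{and}\qquad |E(p,r)\cap Q|=t(Q).
\end{equation}
The first of these is inclusion-exclusion, and is an equality only if $p$ and $r$ are tight.

Let $(A,p,r)$ be a hole in which $p=bb'$ and $r=cc'$ are disjoint pairs. Its \emph{successor} is the hole of $Q=p\cup r$, always written as
$$(M_1,M_2,M_3)=(M(bc,b'c'),M(bc',b'c),M(p,r)).$$
Since $A\sub E(bc,b'c')\cap E(bc',b'c)$, the sets $M_1,M_2$ avoid $A\cup Q$, and
\begin{equation}\label{succ}
|M_1|,|M_2|\ge|A\sm Q|+t(Q)\ge|A|,\qquad |M_3|\ge t(Q).
\end{equation}
If $|M_1|=|A|$ then $bc,b'c'$ are tight and $E(bc,b'c')=A$. If $A$ meets $Q$ then $t(Q)\ge2$. We use these facts throughout the next section.

\section{The extremal configuration for every $n$}

Until the final paragraph of this section we assume that $n=2h\ge8$, $\delta_2(H)\ge h$ and $H\ne B_n$, and seek a contradiction. Let $k$ be the largest integer for which there is a $(k,k,2)$-hole. By (\ref{succ}), a hole $(A,p,r)$ with disjoint pairs $p,r$ and $Q=p\cup r$ satisfies
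\begin{equation}\label{max}
m(p,r)\ge2\quad\Longrightarrow\quad |A|\le|A\sm Q|+t(Q)\le k.
\end{equation}
The first subsection describes the largest holes, and the others exclude $k\ge5$, $k=4$ and $k\le3$.

\subsection{Large holes}

In this subsection $k\ge4$. We call a $(k,k,2)$-hole \emph{large}.

\begin{lemma}\label{bound}
Let $(A,B,C)$ be a hole with $|B|\ge4$. If $|C|\ge3$ or $|C\sm B|\ge2$ then $|A|\le k$.
\end{lemma}

\nib{Proof.} We may assume $|B|=4$. First suppose there is a pair $r\sub C\sm B$. By (\ref{max}) we may assume $m(p,r)\le1$ for all pairs $p\sub B$. Then $A$ avoids $B\cup r$, so $|A|\le h-2$. Each $N(p)$ has at least $h-1$ vertices in $K(r)$, so all sets in the hole of $B$ have size at least $h-2$. Hence $k\ge h-2\ge|A|$.

Otherwise $|C|\ge3$ and $|B\cap C|\ge2$. Then $B\cup C$ contains a $4$-set each of whose pairs has the form $bc$ with $b\in B$, $c\in C$. By (\ref{ie}) all sets in its hole have size at least $|A|$. \qed

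\begin{lemma}\label{types}
Every large hole $(A,B,C)$ has one of the following types:
\begin{itemize}
\item \emph{separated:} $A,B,C$ are pairwise disjoint and $|A|=|B|=k$;
\item \emph{twin:} $A=B$ has size $k$ and is disjoint from $C$;
\item \emph{nested:} $A=B$ has size $k$ and contains $C$;
\item \emph{mixed:} $A$ or $B$ contains $C$, and either $A\cap B=\emptyset$ or $A\cap B=C$ is a pair.
\end{itemize}
\end{lemma}

\nib{Proof.} If $c\in A\cap C$ and $c'\in C\sm A$, then for a pair $p\sub B\sm cc'$ the hole $(A+c',p,cc')$ contradicts (\ref{max}). So each of $A,B$ either contains or avoids $C$. If $A\cap B=\emptyset$, or $A\cap B=C$ is a pair, we are done (Lemma \ref{bound} gives the sizes in the separated case). Otherwise choose $x\in A\cap B$ and a pair $r\sub C-x$. Applying (\ref{max}) to $(A+y,xy,r)$ for each $y\in B\sm(r+x)$ gives $|A|=k$ and $B\sm r\sub A$. Symmetrically $|B|=k$ and $A\sm r\sub B$, so $A=B$. \qed

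\begin{lemma}\label{props}
(i) If $(A,B,C)$ is separated and $r\sub C$ is a pair then $|A\cap K(r)|,|B\cap K(r)|\le1$.

(ii) If $(I,I,C)$ is twin and $r\sub C$ is a pair then every vertex of $I$ lies in $M(p,r)$ for some pair $p\sub I$. In particular $I\sub N(r)$.

(iii) Every $(k,k,k)$-hole is $(I,I,I)$ for an independent $k$-set $I$.

(iv) If $(I,I,C)$ is twin then $h\ge k+2$ and $|C|=2$.

(v) If $(A,B,r)$ is separated and $|r|=2$ then, after possibly exchanging $A$ and $B$, there is a triple $B'\sub B$ such that for each pair $p\sub B'$ the successor of $(A,p,r)$ is large and has $M_1\cap M_2\ne\emptyset$.
\end{lemma}

\nib{Proof.} (i) For a pair $p\sub A\cap K(r)$ the hole $(B,p,r)$ would contradict (\ref{max}).

(ii) Let $b\in I$. If $b\in K(r)$ then $t(bb'\cup r)\ge3$ for $b'\in I-b$, contrary to (\ref{max}). Also $b$ lies in an edge inside $I$, since otherwise $(I,I,C+b)$ is a hole violating Lemma \ref{types}.

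(iii) By Lemma \ref{types}, any two of the three sets are disjoint or are equal of size $k$. If the hole is a twin $(I,I,C)$ then (ii) gives $I\sub M(Q)$ for a $4$-set $Q\sub C$. So $I$ is independent, contrary to (ii). If it is separated then (i) gives $m(p,r)\ge k-2\ge2$ for pairs $p,r$ in different sets, so $t(p\cup r)=0$ by (\ref{max}). Then $M(Q)\supseteq A\cup B$ for a $4$-set $Q\sub C$, contrary to the choice of $k$.

(iv) Fix $r=cc'\sub C$. The successor of $(I,p,r)$ is large for every pair $p=bb'\sub I$. There is no set $X$ with $M_1=M_2=X$ for all $p$, as then $(X,X,I)$ would be a hole by (ii), contrary to (iii). Hence $|V\sm(I\cup r)|>k$, i.e.\ $h\ge k+2$.

Suppose $c''\in C\sm r$. By (ii) we have $c''\in(M_1\cap M_2)\sm M_3$, so $M_1=M_2$ has size $k$. This holds for every choice of $p$ and $r$. So the sets $U(xy)=K(xy)\sm I$, for $x\in I$ and $y\in C$, have size $h-k$ and are disjoint for disjoint pairs. Thus $U(b''c'')\sub M_1$ for every $b''\in I\sm p$. When $b''\in M_3$ the reverse inclusion holds too, as $c''\in M_2$. This case occurs by (ii), so $h-k=k$, and therefore $M_1=U(b''c'')$ for all $p$ and all $b''\in I\sm p$. Since $k\ge4$, the set $M_1=M_2$ does not depend on $p$, a contradiction.

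(v) It suffices to find $B'$ with $m(p,r)\ge2$ for all its pairs $p$. For then (\ref{max}) gives $t(p\cup r)=0$ for each of them, so the vertex of $B'\sm p$ lies in $M_1\cap M_2$. We have $k\le h-2$. If $k=h-2$ then $K(bc)=A+b+c$ and $K(ac)=B+a+c$ for $a\in A$, $b\in B$, $c\in r$. So $A\cup B\sub N(r)$, and $m(p,r)\ge2k-h\ge2$ for every $p\sub B$.

If $k<h-2$, use (i) to choose triples $A'\sub A\cap N(r)$ and $B'\sub B\cap N(r)$. Suppose that pairs $p\sub A'$ and $p'\sub B'$ have $m(p,r),m(p',r)\le1$. Then $m(p,p')\ge h-2>k$, as in Lemma \ref{bound}. Also $|N(p)\cap p'|,|N(p')\cap p|\le1$, so $t(p\cup p')\ge2$. The successor of $(r,p,p')$ is a $(4,4,k+1)$-hole, contrary to Lemma \ref{bound}. \qed

In the rest of this section a \emph{star} on a set means a spanning star.

\begin{lemma}\label{indep}
Suppose $I$ is an independent $k$-set and $Q\sub I$ is a $4$-set. Then $h>k$, the set $M(Q)$ is an independent $k$-set, all pairs in $Q$ are tight, and $E(p,r)=I$ for disjoint pairs $p,r\sub Q$. Every vertex outside $I\cup M(Q)$ has a star or a triangle as its trace on $Q$.
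\end{lemma}

\nib{Proof.} By (\ref{ie}) and Lemma \ref{props}(iii), all sets in the hole of $Q$ equal $M(Q)$ and have size $k$. This gives tightness and $E(p,r)=I$. So each remaining vertex misses exactly one pair from each perfect matching of $Q$, and three such pairs form a star or a triangle. If $h=k$ then $I$ and $M(Q)$ partition $V$, and the codegree condition forces $H=B_n$. \qed

\subsection{The case $k\ge5$}

\step{Step 1: there is no independent $k$-set.} Let $I$ be one. By Lemma \ref{indep} the trace on $I$ of a vertex outside $I$ restricts to an empty graph, a star or a triangle on every $4$-set. As $k\ge5$, it is empty or a star. Let $S_0$ be the set of vertices outside $I$ with empty trace, and $S_f$ the set of those whose trace is the star at $f\in I$. Tightness gives $|S_f|+|S_g|=h-k$ for all $f\ne g$. So all $S_f$ have size $\sigma=(h-k)/2$, and counting $M(Q)$ gives $k=|S_0|+(k-4)\sigma$.

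If $k\ge6$ then every $S_0\cup S_f\cup S_g$ lies in some $M(Q)$, so is independent. The last equation shows that $S_0\cup S_f$ contains a pair $p$. Then $K(p)\supseteq V\sm I$, which has more than $h$ vertices.

If $k=5$ then each $X_f=S_0\cup S_f$ is an independent $5$-set. The same reasoning gives $|S_0|\le1$, so $\sigma\ge4$ and $h\ge13$. Take distinct $f,g\in I$ and $u\in S_f$. If $m(fu,gg')=5$ for all $g'\in I\sm fg$ then by (\ref{ie}) the pair $fu$ is tight and $K(fu)\sub I\cup X_f$, which is impossible. So $m(fu,gg')\ge6$ for some $g'$. The set $Q=fugg'$ has $t(Q)=3$, so Lemma \ref{bound} gives $m(fg',ug)=3$, and hence $E(fg',ug)\sub Q$. As $S_f\sub K(fg')$, we get $S_f-u\sub N(ug)$. Thus $g$ misses no pair in $S_f$.

Now apply our description of traces to $X_f$. At least three of the four vertices $g\in I-f$ have a star as their trace on $X_f$, and its centre must be in $S_0$. So $S_0=\{x\}$ and $h=13$. There are at least $15$ choices of $(f,g)$ with $S_f\sub K(gx)$, so some $g$ occurs three times. Then $|K(gx)|\ge14$, a contradiction.

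\step{Step 2: every large hole has $|C|\le3$, and none is nested.} Suppose $Q\sub C$ is a $4$-set. All sets in the hole of $Q$ have size at least $k$. Indeed, if $C\sub A$, say, then $B\sub K(r)$ for each pair $r\sub Q$ and (\ref{ie}) applies. In the twin case the three sets contain $A$, and in the separated case each has at least $2k-4$ vertices in $A\cup B$. This contradicts Step 1 and Lemma \ref{props}(iii). For a nested hole, disjoint pairs $r\sub C$ and $p\sub A$ have $t(p\cup r)=4$, so the successor of $(A,p,r)$ would be a $(k,k,4)$-hole.

\step{Step 3: there is no twin hole.} Let $(I,I,r)$ be one. For each pair $p\sub I$ we have $m(p,r)\le3$ by Step 2, and $N(p)$ has at least $h-m(p,r)$ vertices in $K(r)\sm r$. By Step 1 and Lemma \ref{props}(iii) there are disjoint pairs $p,p'\sub I$ with
$$k-1\ge m(p,p')\ge h+2-m(p,r)-m(p',r).$$
Hence $h\le k+3$, and as $h\ge k+2$ we may assume $m(p,r)=3$. In the successor of $(I,p,r)$ the sets $M_1,M_2$ meet, since $|V\sm(I\cup r)|\le k+4<2k$. So it is twin or nested with $|M_3|=3$, contrary to Lemma \ref{props}(iv) and Step 2.

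\step{Step 4: there is no large hole.} Suppose $(A,B,C)$ is mixed with $C\sub A$. Take a pair $r\sub C$ and a triple $B'\sub B\sm A$. For each pair $p\sub B'$, (\ref{max}) shows that the only non-edges in $p\cup r$ are the two containing $r$. So in the successor of $(A,p,r)$ the vertex of $B'\sm p$ lies in $(M_1\cap M_2)\sm M_3$. This successor is then twin or nested, which is impossible. Thus every large hole is separated, contrary to Lemma \ref{props}(v).

\subsection{The case $k=4$}

\step{Step 1: a separated hole has $|C|=2$.} Suppose $|C|\ge3$, and let $p\sub B$ and $r\sub C$ be pairs. Then $|A\cap K(p)|\le1$, since for a pair $q\sub A\cap K(p)$ the hole $(C,p,q)$ would contradict (\ref{max}). Also $|A\cap K(r)|\le1$, so $m(p,r)\ge2$ and $t(p\cup r)=0$. Now each set in the hole of $B$ contains $C$ and two vertices of $A$, contrary to $k=4$.

\step{Step 2: there is no twin hole.} Let $(I,I,r)$ be one, and put $W=V\sm(I\cup r)$ and $Y=K(r)\sm r\sub W$. By Lemma \ref{props}(ii) the set $I$ contains at least two edges, so at least five of its pairs lie in such an edge. For such a pair $p$, the successor of $(I,p,r)$ has a vertex of $I$ in $M_3\sm(M_1\cup M_2)$. It is therefore twin or separated, so $m(p,r)=2$. By (\ref{ie}), $r$ is tight and $E(p,r)=r$. Thus $|Y|=h-2$ and $Y\sub N(p)$.

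Two sets in the hole of $I$ now contain $Y$, and the third has size at least $2$ by (\ref{ie}). So $h\le6$, and Lemma \ref{props}(iv) gives $h=6$. A pair $p\sub I$ in no edge inside $I$ has $K(p)=I\cup r$. So $Y\sub M(I)$, and $Y$ is an independent $4$-set. Each vertex of $I$ lies in $M_3$ for some $p$, and the corresponding $M_1,M_2\sub W$ each have at least two vertices in $Y$, as $|W|=6$. So each vertex of $I$ misses a pair in $Y$, and Lemma \ref{indep} gives $M(Y)=r\cup(W\sm Y)$. This set is not independent, as $W\sm Y\sub N(r)$, a contradiction.

\step{Step 3: there is no separated hole.} Let $(A,B,r)$ be one, and take $B'$ from Lemma \ref{props}(v). For each pair $p\sub B'$ the successor is nested or mixed, so $M(p,r)$ avoids $A$. Hence a pair $q\sub A\cap N(r)$ lies in $K(p)$ for all three $p$. Then $(B'\cup r,p,q)$ is a hole contradicting (\ref{max}).

Every large hole now has $C\sub A\cup B$. Applying this to successors, for disjoint pairs $p,r$ we get
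\begin{equation}\label{split}
\text{if $(A,p,r)$ is a hole, $|A|\ge4$ and $m(p,r)\ge2$, then $A\sub K(p)\cup K(r)$.}
\end{equation}

\step{Step 4: if $(A,p,r)$ is a hole with disjoint pairs $p,r$ and $|A|\ge4$, then $A=p\cup r$.} If $A$ meets $r$ then $r\sub A$ and $|A|=4$ by (\ref{add}) and (\ref{max}), and likewise for $p$. If $A$ meets neither, note that $|A\cap M(p,r)|\le1$ by (\ref{split}). So we may assume there is a pair $q\sub A\cap K(r)$, and then $(r\cup p,q,r)$ is a hole. After renaming, it suffices to exclude a hole $(r\cup q,p,r)$ with three disjoint pairs $r=ab$, $q=cc'$, $p=dd'$.

We first show that $q\sub K(r)$. By (\ref{max}) we have $r\sub N(p)$, and by Step 2 we may assume $dcc'$ is an edge. Suppose $c'\in N(r)$. If $c\in K(r)$ then $abcd$ is independent, and $c'$ misses $ad,bd$ but neither $ab$ nor $cd$, contrary to Lemma \ref{indep}. So $q\sub N(r)$, and (\ref{split}) gives $q\sub K(p)$. Now $(p\cup r,q,p)$ is a hole, and (\ref{split}) gives $r\sub K(q)$. Thus $t(abcd)=3$, $d'\in E(ab,cd)$ and $c'\in E(ac,bd)\cap E(ad,bc)$. The hole of $abcd$ is therefore a $(4,4,4)$-hole. But $c'$ lies in exactly one of its sets, namely $M(ab,cd)$, contrary to Lemma \ref{props}(iii).

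So the four sets $abxy$ with $x\in q$, $y\in p$ are independent, the situation is symmetric in $p$ and $q$, and $h\ge6$. Let $(M_1,M_2,M_3)$ be the successor of $(r\cup q,p,r)$, and consider $v\in N(r)$. Suppose its trace on one of the four sets is a triangle, say $acd$. By Lemma \ref{indep} its trace on $abcd'$ is the triangle $acd'$. Then $d'$ has trace $acv$ on the independent set $acdv$, so $vdd'$ is an edge. This puts $v$ in $M_3\sm(M_1\cup M_2)$, which is impossible.

Thus the trace of $v$ on $abxy$ is empty or a star at $x$ or $y$. For $x\in p\cup q$ let $S_x$ be the set of $v\in N(r)$ missing $ax$ and $bx$, and let $S_0$ be the rest of $N(r)$. These five sets are disjoint: clearly $S_x\cap S_y=\emptyset$ for $x\in q$, $y\in p$, and a vertex $v\in S_d\cap S_{d'}$, say, would give the twin hole $(abcv,abcv,p)$. By Lemma \ref{indep}, $S_0\cup S_x\cup S_y$ is an independent $4$-set whenever $x\in q$, $y\in p$. So $|S_c|=|S_{c'}|$ and $|S_d|=|S_{d'}|$, and we may assume $|S_c|\ge|S_d|$.

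The set $S_0\cup S_c\cup S_{c'}$ has size at least $4$ and lies in $M_1\cap M_2$. So the successor is nested, and this set is an independent $4$-set. Hence $|S_c|=|S_d|$, and by symmetry $S_0\cup S_d\cup S_{d'}$ is independent too. Split $S_0\cup S_c\cup S_d$ into pairs $p_1\supseteq S_c$ and $p_2\supseteq S_d$. Then $E(p_1,p_2)\supseteq N(r)$, contrary to Lemma \ref{indep}.

\step{Step 5: the contradiction.} Apply Step 4 to a large hole $(A,B,C)$, with $r\sub C$ and $p\sub B\sm r$. It shows that $I=p\cup r$ is independent, so $h\ge5$. Write $I=abcd$. For $f\in I$, now let $S_f$ and $T_f$ be the sets of vertices outside $I$ whose trace is the star at $f$ and the triangle $I-f$ respectively. Tightness gives $|S_a|+|S_b|+|T_c|+|T_d|=h-4$ for every ordering of $I$. So $|S_f|-|T_f|$ does not depend on $f$.

At most one $S_f$ is non-empty. For if $u\in S_a$ and $v\in S_b$ then $cd\sub M(av,bu)$, while $M(au,bv)$ and $M(ab,uv)$ avoid $cd$ and have sizes at least $4$ and $2$, contrary to Step 4. At most one $T_f$ is non-empty. For if $c'\in T_c$ and $d'\in T_d$ then the trace of $c'$ on the independent set $abcd'$ must be the triangle $abd'$, so $(abcc',ab,dd')$ is a hole, contrary to Step 4. Hence we may assume $|S_d|=|T_d|=h-4$, with the other six sets empty.

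This description holds for every independent $4$-set. Put $T=abc$, $Z=T_d+d$ and $R=V\sm(T\cup Z)$. For each $z\in Z$, the $h$-set $R$ consists of $M(T+z)$ and a set $S_z$ of $h-4$ vertices whose trace on $T+z$ is the star at $z$. The $S_z$ are disjoint, as $u\in S_z\cap S_{z'}$ would give the twin hole $(T+u,T+u,zz')$. So $(h-3)(h-4)\le h$, i.e.\ $h\le6$.

If $h=6$ then the $S_z$ are three pairs partitioning $R$, any two of which form an independent set. Then $E(S_z,S_{z'})\supseteq R$, contrary to Lemma \ref{indep}. If $h=5$, write $Z=dw$, $S_d=\{u\}$ and $S_w=\{u'\}$. Then $K(du)=T+d+u$ and $K(wu')=K(bw)=T+w+u'$. Since $w\in K(au')$, some $x\in R\sm uu'$ lies in $N(au')$. Now
$$wuu',\quad dux,\quad bwx,\quad axu',\quad abu,\quad bdu',\quad adw$$
are edges, and they form a Fano plane.

\subsection{The case $k\le3$}

Here there is no $(4,4,2)$-hole, and so no independent $4$-set.

\step{Step 1: every hole $(A,p,r)$ with disjoint pairs $p,r$ has $|A|\le3$.} Otherwise $m(p,r)\le1$, so $A$ avoids $p\cup r$ and we may assume there is a pair $q\sub A\cap K(r)$. Then $(p,q,r)$ contradicts (\ref{max}).

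\step{Step 2: in a $(3,3,3)$-hole, two sets that meet are equal and have size $3$.} Otherwise we can pass to a hole of triples $(A,B,C)$ with $A\ne B$ and $A\cap B\ne\emptyset$. For $x\in A\cap B$ and $y\in A\triangle B$, Step 1 and (\ref{add}) force $xy\sub C$. So $A\cup B\sub C$, which is impossible.

\step{Step 3: every $(3,3,3)$-hole is $(T,T,T)$ for a triple $T$.} First suppose $(T,T,Z)$ is a hole with disjoint triples $T=x_1x_2x_3$ and $Z=z_1z_2z_3$. Then $T$ is an edge, and by (\ref{max}) so is every $x_iz_jz_l$ with $j\ne l$. The successor of $(T,x_1x_2,z_1z_2)$ has $z_3\in M_1\cap M_2$ and $x_3\in M_3\sm(M_1\cup M_2)$. So $M_2,M_3$ contain disjoint pairs, as do $M_1,M_3$, and Step 1 gives $|M_1|=|M_2|=3$. By symmetry, the sets $U_{ij}=K(x_iz_j)\sm T$ have size $h-3$, and $U_{ij}\cap U_{i'j'}=\emptyset$ when $i\ne i'$ and $j\ne j'$. Thus $U_{33}\sub M_1\cap M_2$. As the successor is a hole, we also have $M_1\cup M_2\sub U_{33}$. It follows that $h=6$, that $U_{1j},U_{2j'},U_{3j''}$ partition $V\sm T$ for distinct $j,j',j''$, and that $x_3$ misses every pair in $U_{33}$.

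Let $W=V\sm(T\cup Z)$, so $|W|=6$ and $|U_{ij}\cap W|=2$. The hole of $T+z_j$ is a $(3,3,3)$-hole inside $W$, so its sets have size exactly $3$ by Step 2. Hence $K(x_2x_3)$ meets $W\sm U_{1j}$ for each $j$. But $K(x_2x_3)\supseteq Z+x_2+x_3$ has at most one vertex $w$ in $W$, so $w$ lies in no $U_{1j}$. Then $w$ lies in exactly one of $U_{2j},U_{3l}$ whenever $j\ne l$, so by symmetry we may assume it lies in every $U_{3j}$. Now $K(x_3w)\supseteq Z\cup U_{33}\cup x_2x_3$ has at least seven vertices, a contradiction.

Next suppose $(A,B,C)$ is a hole of disjoint triples. If $acc'$ is a non-edge with $a\in A$ and $cc'\sub C$, take $a'\in A-a$. Then (\ref{max}) gives $m(aa',cc')\le1$. Also $B\sub N(cc')$, as there is no independent $4$-set. So there is a pair $q\sub B\cap K(aa')$, and $(C,aa',q)$ contradicts (\ref{max}). Thus every triple with two vertices in one of $A,B,C$ and one in another is an edge. For pairs $p\sub B$ and $r\sub C$, the successor of $(A,p,r)$ then has $A\sub M_3$ and $B\sm p\sub M_1\cap M_2$. By Step 2 we have $M_1=M_2$, and $(M_1,M_1,A)$ is a hole of the kind just excluded.

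\step{Step 4: every $4$-set has $t(Q)\le2$.} If $t(Q)=3$ then Step 3 and (\ref{ie}) show that $|M(Q)|=3$, all pairs in $Q$ are tight, and every vertex outside $Q\cup M(Q)$ has a star or triangle as its trace. Write $Q=abcd$, where $bcd$ is the edge. As $h\ge4$, some $w\notin Q$ misses $bc$. Its trace is not the triangle $abc$, as $abcw$ is not independent. It is not the star at $b$, since then $t(abcw)=3$ and $d$ misses both $ac$ and $bw$. Likewise it is not the star at $c$, so it is the triangle $bcd$.

By Step 3 there is only one such $w$, so $h=4$. Also $t(wbcd)=3$, so $M(wbcd)=V\sm(Q+w)=M(Q)$. Thus $M(Q)\sub M(ab,wc)\cap M(ac,wb)$, while $d\in M(aw,bc)$. So $M(Q)+d$ is an independent $4$-set, a contradiction.

\step{Step 5: the contradiction.} Call $Q$ a \emph{diamond} if $t(Q)=2$, and call the common pair of its non-edges its \emph{spine}. Diamonds exist by Lemma \ref{start}. Let $(M_1,M_2,M_3)$ be the hole of a diamond $Q$. Its sets have size at least $2$. They cover $V\sm Q$, since a trace containing a star or triangle would contradict Step 4.

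We claim that they are pairwise disjoint, or else two of them are the same pair. Suppose not, and say $x\in M_1\cap M_2$. There are distinct $y\in M_1-x$ and $y'\in M_2-x$, and for every such choice Step 4 gives $M_3\sub xyy'$. So $M_1\cup M_2$ has a fourth vertex $y''$, say in $M_2$, and the choice $(y,y'')$ gives $M_3=xy$. Now $M_1$ has a vertex outside $xy$. Choosing it with one of $y',y''$ gives $y\notin M_3$, a contradiction.

If two of the sets equal $xy$ then $V\sm Q\sub K(xy)$, so $h=4$. Thus if $h\ge5$ the sets are disjoint for every diamond. Then $|K(p)|\le4$ for every pair $p$: if $abcd$ is a diamond with spine $ab$, a fifth vertex of $K(ab)$ would lie in $M(ac,bd)\cap M(ad,bc)$ by Step 4. But then inclusion-exclusion gives $|M_i|\ge n-6\ge4$ for each $i$, a contradiction.

So $h=4$, and the three sets cannot be disjoint. For every diamond $Q=abcd$ with spine $ab$, two of them equal a pair $xy$, and $V\sm Q=xyww'$ is a diamond with spine $xy$. If $M(ab,cd)=xy$ then $ww'\sub K(cd)$. This cannot happen for both $Q$ and its complement, as $cdww'$ is not independent. So we may assume $M(ac,bd)=M(ad,bc)=xy$. By Step 4 each of $w,w'$ misses either $ac,ad$ or $bc,bd$. As $|K(ac)|,|K(bc)|\le4$, we may assume $w$ misses $ac,ad$ and $w'$ misses $bc,bd$.

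Consider the diamond $abcw$. The only set of its hole containing $d$ is $M(ac,bw)$, so the other two are the same pair. This pair is $xy$, as $w'\notin M(aw,bc)$. Hence $d\in K(xy)$ and $|K(xy)|\ge5$, a contradiction.

\nib{Proof of Theorem \ref{all}.} We have proved the theorem for even $n$. If $n=7$ then each pair is missed by at most one vertex, contrary to Lemma \ref{start}. If $n\ge9$ is odd, deleting a vertex $v$ leaves minimum codegree at least $(n-1)/2$, so leaves $B_{n-1}$, with parts $A,B$ say. Every pair inside a part must have $v$ as a neighbour. So $B+v$ contains an edge, yet lies in $M(Q)$ for any $4$-set $Q\sub A$, a contradiction. \qed

\section{Stability}

Write $\delta=\delta_2(H)$ and $s=n-2\delta$. Theorem \ref{stab} follows from Theorem \ref{all} when $s\le0$. By increasing $c$ we may therefore assume that $n$ is large and $1\le s\le\theta n$, where $\theta>0$ is a small absolute constant. Implied constants below do not depend on $\theta$. We first prove a bound with error $O(s)$, then improve the error to $O(s^2/n)$, and finally treat $s=1$.

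\subsection{A linear bound}

We use the following result of Keevash \cite[Theorem 4.1]{K}.

\begin{theo}\label{sparse}
For every sufficiently small $\eps>0$ there is $\eta>0$ such that, for large $n$, every Fano-free $3$-graph on $n$ vertices with minimum codegree greater than $(1/2-\eta)n$ has a set $Z$ of more than $(1/2-\eps)n$ vertices spanning at most $\eps|Z|^3/6$ edges.
\end{theo}

\begin{lemma}\label{linear}
There are disjoint independent sets $A,B$ of size at least $\delta-40s$.
\end{lemma}

\nib{Proof.} Take $Z$ from Theorem \ref{sparse}, with $\theta\le\eps\le10^{-7}$. By averaging, some $4$-set $Q\sub Z$ has $\sum_{p\sub Q}|N(p)\cap Z|\le12\eps n$. Then $|M(Q)|\ge6\delta-12\eps n-5|V\sm Z|\ge\delta-22\eps n$. So if $A$ is a largest independent set then $d=n-|A|-\delta$ is at most $10^{-5}n$.

Each pair in $A$ is missed by at most $d$ vertices outside $A$. Let $\rho(v)$ be the proportion of pairs in $A$ missed by $v\notin A$, so $\sum\rho(v)\le d$. Put $X=\{v\notin A:\rho(v)\ge1/6\}$ and $B=V\sm(A\cup X)$. Then $|X|\le6d$. Also $B$ is independent: by the union bound, any three of its vertices form a transversal of the hole of a random $4$-set in $A$ with positive probability. Since $|B|\le|A|$ we get $|X|\ge2d-s$.

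Let $L$ be the set of $v\in X$ whose link on $A$ does not have two disjoint edges; these have $\rho(v)\ge0.99$. A vertex $v\in X\sm L$ lies in one set of the hole of some $4$-set in $A$. The intersection of the other two sets contains all but $4d$ vertices of $B$, so the link of $v$ on $B$ is covered by $4d$ vertices. Averaging codegrees over the pairs in $B$ gives $\delta\le|A|+|L|+6d\cdot8d/|B|$, so $|L|\ge0.99d-s$. Therefore
$$d\ge\sum\rho(v)\ge0.8|L|+|X|/6\ge0.8(0.99d-s)+(2d-s)/6.$$
This gives $d\le8s$, so $|A|\ge|B|\ge\delta-5d\ge\delta-40s$. \qed

\subsection{The sharp bound}

\nib{Proof of Theorem \ref{stab}.} Take $A,B$ from Lemma \ref{linear}. A pair in either set is missed by only $O(s)$ vertices outside that set. Suppose the link of $v$ on $A$ has two disjoint edges. As in the last proof, its link on $B$ is covered by $O(s)$ vertices. The codegree condition then gives
\begin{equation}\label{cross}
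|A\sm N(vb)|=O(s)\quad\text{for all but $O(s)$ vertices $b\in B$.}
\end{equation}
Call $a\in A$ \emph{good for $v$} if $|N(va)\cap B|>2|B|/3$. By (\ref{cross}), all but $O(s)$ vertices of $A$ are good for such a $v$.

Let $\kappa$ be a large absolute constant. Call a vertex \emph{thin} if its link on $A$ is covered by $\kappa s$ vertices. For $a\in A$ let $X_a$ be the set of vertices $x$ that are not thin and satisfy $|N(ax)\cap A|\ge\kappa s$. By averaging there is a set $A_0\sub A$ with $|A_0|\ge|A|/2$, each of whose vertices misses $O(sn)$ pairs in $B$. We will find an independent set of size $\delta-O(s^2/n)$ in $X_a$ for some $a\in A_0$. This suffices. Indeed, exchanging $A$ and $B$ gives a second such set, and the two are disjoint for large $\kappa$, because the link on $B$ of any vertex of $X_a$ is covered by $\kappa s$ vertices.

\step{The structure of $X_a$.} Let $a\in A_0$ and let $x,y\in X_a$ be distinct. Choose $b\in B\sm xy$ that satisfies (\ref{cross}) for both $x$ and $y$ and has $|B\sm N(ab)|=O(s)$. For large $\kappa$ there are distinct $a'\in A\cap M(xa,yb)$ and $a''\in A\cap M(ya,xb)$. The hole of $xyab$ shows that $N(xy)\cap N(ab)\cap N(a'a'')=\emptyset$. So $|N(xy)\cap B|=O(s)$, and hence $|A\sm N(xy)|=O(s)$, with constants independent of $\kappa$.

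It follows that no two edges $xyz$, $xy'z'$ in $X_a$ share exactly one vertex, as the hole of $yzy'z'$ would show that $x$ is thin. Thus in a component $C$ of $H[X_a]$ any two edges share two vertices (we ignore isolated vertices). So $|C|\le4$, or all edges of $C$ contain a common pair. Let $\tau(C)$ be the least number of vertices meeting all edges of $C$. It is $2$ if $C$ is complete on four vertices, and $1$ otherwise. Let $W(C)=C$ if $|C|\le4$, and otherwise let $W(C)$ be one edge of $C$. Then
\begin{equation}\label{wit}
|W(C)|\ge\tau(C)+2,\qquad |e\cap e'\cap W(C)|\ge2\ \text{ for all edges $e,e'$ of $C$}.
\end{equation}
The independence number of $H[X_a]$ is $\alpha_a=|X_a|-\sum_C\tau(C)$.

\step{Reduction to an average over components.} For distinct $a,a'\in A_0$ put $N'(aa')=N(aa')\cap X_a\cap X_{a'}$. A thin vertex outside $A$ misses at least half the pairs in $A$. So there are $O(s)$ of them, each with $O(sn)$ edges in its link on $A$. Similarly, for each $a$ there are $O(s)$ vertices $x\notin A$ with $|N(ax)\cap A|<\kappa s$. Hence $\sum_{a,a'}|N(aa')\sm N'(aa')|=O(s^2n)$, and the average of $|N'(aa')|$ is at least $\delta-O(s^2/n)$.

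A \emph{node} is a pair $\nu=(a,C)$ with $a\in A_0$ and $C$ a component of $H[X_a]$. Each component has a vertex outside $A\cup B$, so there are $O(sn)$ nodes. Define
$$g(\nu,a')=\tau(C)-|C\sm N'(aa')|,\qquad f(\nu)=\sum_{a'\in A_0-a}g(\nu,a').$$
Then $|N'(aa')|\le\alpha_a+\sum_Cg((a,C),a')$. Averaging over $a,a'$, we see that it remains to prove
\begin{equation}\label{goal}
\sum_\nu f(\nu)\le O(s^2n).
\end{equation}

\step{Proof of (\ref{goal}).} Join nodes $(a,C)$ and $(a',C')$ with $a\ne a'$ if $N'(aa')$ contains an edge of $H$ lying in both $C$ and $C'$. For $\nu=(a,C)$ let $\Gamma(\nu)$ be the set of $a'$ such that $N'(aa')$ contains an edge of $C$. Each such $a'$ gives exactly one neighbour, so $\nu$ has degree $\gamma(\nu)=|\Gamma(\nu)|$. We always have $g(\nu,a')\le2$, and $g(\nu,a')\le0$ for $a'\notin\Gamma(\nu)$.

Call an adjacency between $\nu=(a,C)$ and $\nu'=(a',C')$ \emph{good} if $a'$ is good for every vertex of $W(C)$ and $a$ is good for every vertex of $W(C')$. We claim that then
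\begin{equation}\label{mantel}
f(\nu)\le2\gamma(\nu)-2\gamma(\nu')+O(s).
\end{equation}
Let $e\sub N'(aa')$ be a common edge of $C$ and $C'$. All but $O(s)$ vertices $a''\in\Gamma(\nu')-a$ are good for every vertex of $e$. Fix such an $a''$ and an edge $e'\sub N'(a'a'')$ of $C'$. Suppose $v\in W(C)\cap N(aa'')$. There is an edge $vuw$ with $uw\sub e$, and by (\ref{wit}) we may assume $u\in e'\cap W(C')$. By goodness there is $b\in B\cap N(va')\cap N(ua)\cap N(wa'')$. But then $vuw$ is a transversal edge of the hole of $aa'a''b$. So $W(C)$ avoids $N(aa'')$, and (\ref{wit}) gives $g(\nu,a'')\le-2$. This proves (\ref{mantel}).

Let $\gamma^*$ denote degrees in the graph of good adjacencies. Each node is responsible for $O(s)$ adjacencies that are not good, so $\sum_\nu(\gamma(\nu)-\gamma^*(\nu))=O(s^2n)$. Average (\ref{mantel}) over the good adjacencies at $\nu$, using $f(\nu)\le2\gamma(\nu)$ if there are none, and sum over $\nu$. Since $\gamma\ge\gamma^*$, this gives
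$$\sum_\nu f(\nu)\le2\sum_\nu\gamma(\nu)-2\sum_{\{\nu,\nu'\}\text{ good}}\left(\frac{\gamma^*(\nu')}{\gamma^*(\nu)}+\frac{\gamma^*(\nu)}{\gamma^*(\nu')}\right)+O(s^2n).$$
Each bracket is at least $2$, so the last sum is at least $\sum_\nu\gamma^*(\nu)$, and (\ref{goal}) follows. \qed

\subsection{The extremal configurations for odd $n$}

\nib{Proof of Theorem \ref{odd}.} By Theorem \ref{all} we may assume $n=2h+1$ and $\delta=h$. Suppose $H$ is not bipartite. Theorem \ref{stab} gives a partition $V=A\cup B\cup\{v\}$ with $A,B$ independent $h$-sets. A pair in either set is missed by at most one vertex outside that set. Let $G_A,G_B$ be the links of $v$ on $A,B$. Below, `almost all' means all but $O(1)$.

First we arrange that both links are covered by $O(1)$ vertices. If one has two disjoint edges then the other has such a cover, so we may assume $G_B$ has one. Take an edge $e\sub B+v$, and $y\in B\sm e$ outside the cover. Then $A_0=A\cap\bigcap_{x\in e}N(xy)$ contains almost all of $A$. For a triple $T\sub A_0$, the sets of the hole of $T+y$ meet $e$ in the sets $N(p)\cap e$, for $p\sub T$, and these have size at least $2$. By Hall's theorem they are the same pair, so a single vertex of $e$ misses all three pairs of $T$. As $T$ is arbitrary, one vertex $v'\in e$ misses every pair in $A_0$. Then $B+v-v'=M(Q)$ for a $4$-set $Q\sub A_0$, so it is independent. If $v'\ne v$ we exchange their roles; the new $G_B$ is covered by the old vertex $v$.

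So there are $A_0\sub A$ and $B_0\sub B$, each containing almost all of its part, on which the link of $v$ is empty. Then $N(vx)$ contains almost all of $B$ for $x\in A_0$, and almost all of $A$ for $x\in B_0$. Both $G_A$ and $G_B$ are non-empty. Choose $aa'\in G_A$ with $a'$ of degree $O(1)$ in $G_A$: take $a'\in A_0$ if possible, and otherwise any edge. Choose $bb'\in G_B$ similarly. With $X=M(ab,a'b')$ and $Y=M(ab',a'b)$, the triple $(X,Y,\{v\})$ is a hole.

For almost all $a''\in A$ the vertex $v$ misses $a'a''$, so $N(a'a'')=B$. Likewise $N(b'b'')=A$ for almost all $b''\in B$. Hence $X$ contains almost all of $N(ab)$. Moreover, for almost all $a''$ and $b''$,
$$\begin{array}{ll}
a''\notin X\Rightarrow b\text{ misses }aa'',\qquad&a''\notin Y\Rightarrow b'\text{ misses }aa'',\\
b''\notin X\Rightarrow a\text{ misses }bb'',&b''\notin Y\Rightarrow a'\text{ misses }bb''.
\end{array}$$
So $X\cup Y$ contains almost all of $V$. Now $X$ meets $A_0$ or $B_0$, say $A_0$. Then $|Y\cap B|=O(1)$, so $X$ meets $B_0$ as well, and $|Y|=O(1)$.

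Thus $a'$ misses $bb''$ for almost all $b''$, and $b'$ misses $aa''$ for almost all $a''$. The latter pairs must lie in $G_A$, so we can repeat the argument with some $a''\in A_0-a'$ in place of $a'$. Then some pair $bb''$ is missed by both $a'$ and $a''$, a contradiction. \qed

\section{Constructions}

Both constructions use the facts that the Fano plane is not bipartite and that any two of its lines meet.

\nib{Proof of Proposition \ref{sharp}(i).} Take disjoint sets $A,B,X$ of sizes $\delta+1,\delta,s-1$. Choose $a\in A$, and for each $x\in X$ choose $a_x\in A$ and $b_x,b'_x\in B$. All these vertices are distinct, except that when $s=3$ the two vertices $a_x$ coincide. Start with all triples meeting both $A$ and $B\cup X$, other than those with two vertices in $A$ and one in $X$. For each $x\in X$:
\begin{itemize}
\item add $xaa_x$ and $xb_xb'_x$;
\item delete $ab_xb$ and $ab'_xb$ for all $b\in B\sm b_xb'_x$;
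\item delete $ya_xb_x$ and $ya_xb'_x$ for all $y\in X-x$.
\end{itemize}
A pair in $A$ has all of $B$ as neighbours, and usually no others. A pair in $B\cup X$, or between $A$ and $B$, has at least $\delta$ neighbours in $A$. A pair between $A$ and $X$ has all of $B$ as neighbours, unless it is $ya_x$ with $y\ne x$. That pair loses two vertices of $B$, but has the neighbours $X-y$, and also $a$ if $s=3$. So the minimum codegree is $\delta$.

The partition $(A,B\cup X)$ shows that a Fano plane would contain $xb_xb'_x$ for exactly one $x$. Moving $x$ to the other side shows that it would contain $xaa_x$. The deletions force its remaining two points into $A-a$, so its third line through $x$ is not an edge. Thus the $3$-graph is Fano-free.

Suppose that deleting a set $D$ of at most $s-2$ vertices leaves a properly $2$-coloured $3$-graph. The surviving vertices of $A$ and the surviving unnamed vertices of $B$ span a complete bipartite $3$-graph with parts of size at least $3$, which has a unique bipartition. It follows that $A\sm D$ has one colour and $B\sm D$ the other. If $xb_xb'_x$ avoids $D$ then $x$ has the colour of $A$. Two such vertices $x$ would form a monochromatic edge with a vertex of $A$. So $D$ consists of one vertex from each of $s-2$ of these triples, and for the remaining $x$ the edge $xaa_x$ is monochromatic. \qed

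\nib{Proof of Proposition \ref{sharp}(ii).} Let $\lambda=\lfloor r^2/n\rfloor$, so $16\le\lambda\le r/30$. Partition $n$ vertices into $A,B$ with $|B|=\lfloor n/2\rfloor-2r$. Assign $\lambda$-sets $\sigma(a)\sub\{1,\dots,r\}$ to the vertices $a\in A$, so that any two share at most $\lambda/2$ elements and each $A_i=\{a:i\in\sigma(a)\}$ has size at most $2r$. This can be done greedily. At each stage at least $r/2$ indices have been used fewer than $2r$ times. A random $\lambda$-set of these shares more than $\lambda/2$ elements with a given earlier set with probability at most $2^\lambda(2\lambda/r)^{\lambda/2}\le(8r/n)^{\lambda/2}<1/n$. (For the last inequality consider $r\le n^{3/4}$ and $r>n^{3/4}$ separately.)

Choose disjoint triples $e_i=x_iy_iz_i\sub B$ for $1\le i\le r$. The edges are the $e_i$ and all triples meeting both $A$ and $B$, except:
\begin{itemize}
\item $x_iaa'$ with $a,a'\in A\sm A_i$;
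\item $y_iaa'$ and $z_iaa'$ with $a,a'\in A_i$;
\item $y_iab$ and $z_iab$ with $a\in A_i$ and $b\in B$.
\end{itemize}
A Fano plane would have exactly one line $e_i$ inside $B$, so at most one further point in $B$. If it has such a point $b$, one of its lines is $x_iaa'$ with $a\in A_i$ and $a'\in A$. The line through $a,b$ then contains $y_i$ or $z_i$, which is impossible. Otherwise both other lines through $x_i$ meet $A_i$, and the line joining two such points contains $y_i$ or $z_i$, again impossible.

A pair $aa'\sub A$ has codegree $|B|-r+2\lambda-3|\sigma(a)\cap\sigma(a')|\ge|B|-r+\lambda/2$. A pair in $B$ has codegree at least $|A|-4r\ge|B|$. The pairs $ay_i,az_i$ with $a\in A_i$ have at least $|A|-2r$ neighbours in $A$, and all other pairs between $A$ and $B$ have at least $|B|-1-2\lambda$ neighbours in $B$. So $|B|-r+\lambda/2\le\delta\le|B|$, which gives $4r\le s\le7r$.

An independent set meeting $A$ has at most one vertex in $B\sm\bigcup e_i$. So two disjoint such sets have total size at most $|A|+3r+2<2(|B|-r)$. An independent set inside $B$ has size at most $|B|-r$. Thus one of any two disjoint independent sets has size at most $|B|-r\le\delta-\lambda/2\le\delta-s^2/(200n)$. \qed

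\section{Future directions}

We have not classified the extremal configurations for small odd $n$, and some lower bound on $n$ is needed in Theorem \ref{odd}. The complement of two edge-disjoint Fano planes on seven points has minimum codegree $3$ and no independent $4$-set. It is Fano-free, by Cayley's observation that there are no three edge-disjoint Fano planes on seven points. It would be interesting to know all the exceptions.

For fixed $s\ge2$ and large $n$, our results show that the largest number of vertices one may need to delete to reach a bipartite $3$-graph is $s-1$ or $s$. We have not determined which. Finally, for odd $q$ Keevash \cite{K} located the codegree threshold of $PG_2(q)$ between $\lfloor n/2\rfloor-q+1$ and $n/2$ for large $n$. Holes have an analogue for these planes, but our arguments do not close that gap.

\end{document}
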